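\documentclass[a4paper,twoside]{article}
\usepackage{natbib}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{definition}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
{\theorembodyfont{\upshape}
\newtheorem{rem}[theo]{Remark}}

\def\demo{\noindent \textsc{Proof} \\}
\def\findem{\hfill$\square$\vskip 13pt}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\P{\mathbb{P}}
\def\cvp{\xrightarrow{\P}}

\title{Convergence of values in optimal stopping:\\
a proof by backward induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{Abstract:} A theorem of Coquet and Toldo states that
values in optimal stopping converge when c\`adl\`ag processes converge in
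probability and satisfy Aldous' criterion, provided that their filtrations
are included in the limiting one or converge weakly to it. We give a short
elementary proof of the full statement. It rests on backward induction
along a finite grid whose points are themselves chosen backwards, and it
needs no compactness of stopping times, no randomization and no
enlargement of filtration. \\


\section{Introduction}
\label{intro}

Let $X$ be a c\`adl\`ag process on $[0,T]$ and let $\F^X$ be the filtration
it generates. Put $\F_t=\F^X_{t^+}$ for $t<T$ and $\F_T=\F^X_T$, and write
$\T_T$ for the $\F$-stopping times with values in $[0,T]$. Given a bounded
continuous function $\gamma:[0,T]\times\R\to\R$, the value in optimal
stopping for $X$ is
$$\Gamma(T)=\sup_{\tau\in\T_T}\E[\gamma(\tau,X_\tau)].$$
Suppose that $X$ is the limit in probability of c\`adl\`ag processes $X^n$.
Each of them has its natural filtration $\F^n$, its set $\T^n_T$ of
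$\F^n$-stopping times with values in $[0,T]$, and its value
$$\Gamma_n(T)=\sup_{\tau\in\T^n_T}\E[\gamma(\tau,X^n_\tau)].$$
The main theorem of \citet{CT} gives conditions for $\Gamma_n(T)$ to tend
to $\Gamma(T)$. Our aim is a simpler proof of that theorem. \\

The question goes back to \citet{Aldous81} and \citet{LP}, who worked under
forms of extended convergence. \citet{MP} approached it through Snell
envelopes and the Meyer--Zheng topology. Coquet and Toldo assume instead
inclusion or convergence of filtrations. They obtain
$\Gamma(T)\leqslant\liminf\Gamma_n(T)$ by approximating stopping times, and
then prove the opposite bound twice, once under each assumption. In both
cases they extract a limit of nearly optimal stopping times with the
compactness theorem of \citet{BC}, and they adapt a result of Aldous to
pass to the limit in the stopped processes. Under convergence of
filtrations the limit is only a randomized stopping time of a larger
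filtration. Comparing its reward with $\Gamma(T)$ then takes a long
verification of conditional independence, together with results of
\citet{BY} and \citet{LP}.

Among later works, \citet{Dol} gives a concise account of Aldous' method
and extends it to Dynkin games. That proof still goes through a limit of
stopping times, conditional independence and randomization. \citet{BBPSZ}
transfer stopping times along causal couplings, and obtain continuity of
the value in the adapted weak topology when the limit has continuous
paths. \\

Section \ref{cvvaleurs} contains our proof, in which no limit of the
stopping times of the $X^n$ is ever taken. The idea is as follows. If
stopping is only allowed on a finite grid, the value is computed by
finitely many maxima and conditional expectations, and these operations are
Lipschitz in $L^1$. It is therefore enough that, at each point of the grid,
the reward and the conditional expectations of \emph{one} random variable
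converge. This variable depends only on the later points. Hence we can
choose the points from right to left, avoiding a countable set each time.
Aldous' criterion serves only to bound the cost of waiting for the next
point of the grid. The two bounds come out together, and the two
assumptions on the filtrations are distinguished in a single lemma.

The tools are classical. The scheme closest to ours, a uniform time
discretization followed by convergence in discrete time, is used by
\citet{SJS} for Markov processes with converging transition
characteristics. Propagating errors through the backward recursion is
routine in numerical work, see e.g.\ \citet{BP}. The approximation by
continuous functions of finitely many coordinates in Lemma \ref{espcond} is
a standard argument for convergence of $\sigma$-fields, see \citet{CMS} and
\citet{Toldo}, and Lemma \ref{arrondi}(i) is already a step in the lower
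bound of \citet{CT}. Our contribution is to show that these tools suffice
for the whole theorem, with no Markov property.

In Section \ref{sansAldous}, which is not needed for the theorem, we record
what the same argument gives when Aldous' criterion fails. \\

All processes are real valued, indexed by $[0,T]$ and defined on one
probability space $(\Omega,\mathcal{A},\P)$. We write $\|\cdot\|_p$ for the
norm of $L^p(\P)$. Convergence of processes refers to the Skorokhod
topology of $\mathbb{D}=\mathbb{D}([0,T])$. On this space the maps
$x\mapsto x(T)$ and $x\mapsto\sup_t|x(t)|$ are continuous, and
$x\mapsto x(t)$ is continuous at every path which does not jump at $t$.
Moreover, a c\`adl\`ag process has at most countably many fixed times of
discontinuity \citep[Sections 12 and 13]{Bill}. Thus, whenever
$V^n\cvp V$ in $\mathbb{D}$:
\begin{itemize}
\item[(S1)] $V^n_t\cvp V_t$ for $t=T$ and for all $t$ outside a countable
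set;
\item[(S2)] $\sup_t|V^n_t|\cvp\sup_t|V_t|$.
\end{itemize}
We use nothing else about the Skorokhod topology.


\section{Convergence of values in optimal stopping}
\label{cvvaleurs}

\subsection{Statement of the results}

The following notion, a variant of one due to \citet{Hoover}, comes from
\citet{CMS}.

\begin{definition}
\label{defcv}
The filtrations $\F^n$ converge weakly to $\F$, written
$\F^n\xrightarrow{w}\F$, when
$\E[1_A|\F^n_\cdot]\cvp\E[1_A|\F_\cdot]$ in $\mathbb{D}$ for each
$A\in\F_T$.
\end{definition}

\begin{rem}
As $\F^n$ need not be right-continuous, one may prefer to read
$\E[1_A|\F^n_\cdot]$ as the c\`adl\`ag version of
$t\mapsto\E[1_A|\F^n_{t^+}]$. This changes nothing below. Indeed
$\E[1_A|\F^n_{t^+}]=\E[1_A|\F^n_t]$ a.s.\ at every continuity point of the
monotone function $t\mapsto\|\E[1_A|\F^n_t]\|_2$, hence for all $n$ when
$t$ is outside a countable set.
\end{rem}

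\begin{theo}[Coquet and Toldo]
\label{cvGamma}
With the notation of Section \ref{intro}, suppose that $X^n\cvp X$ and that
the criterion of \citet{Aldous78} holds:
\begin{equation}
\label{hypA}
\forall\eta>0,\qquad
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\
\sup_{\substack{\sigma,\nu\in\T^n_T\\
\sigma\leqslant\nu\leqslant\sigma+\delta}}
\P[|X^n_\sigma-X^n_\nu|\geqslant\eta]=0.
\end{equation}
Suppose also that either \\
(a) $\F^n_t\subset\F_t$ for all $n$ and $t$, or \\
(b) $\F^n\xrightarrow{w}\F$. \\
Then $\Gamma_n(T)\to\Gamma(T)$.
\end{theo}

Put $Y_t=\gamma(t,X_t)$ and $Y^n_t=\gamma(t,X^n_t)$. A \emph{grid} is a set
$\pi=\{t_1,\dots,t_m\}$ with $0<t_1<\dots<t_m=T$. Its mesh is
$|\pi|=\max_k(t_k-t_{k-1})$, where $t_0=0$. We define $\Gamma^\pi(T)$ and
$\Gamma^\pi_n(T)$ like $\Gamma(T)$ and $\Gamma_n(T)$, but using only
stopping times with values in $\pi$. The proof has three steps: \\
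- Step 1: conditional expectations converge at all but countably many times
(subsection \ref{step1}); \\
- Step 2: $\Gamma^\pi_n(T)\to\Gamma^\pi(T)$ for some grids of arbitrarily
small mesh (subsection \ref{step2}); \\
- Step 3: little is lost by stopping on a fine grid (subsection
\ref{step3}). \\

As in \citet{CT}, the theorem extends immediately to varying rewards.

\begin{cor}
Under the hypotheses of Theorem \ref{cvGamma}, if bounded continuous
functions $\gamma^n$ tend uniformly to $\gamma$, then
$\sup_{\tau\in\T^n_T}\E[\gamma^n(\tau,X^n_\tau)]\to\Gamma(T)$.
\end{cor}

\demo
This supremum is within $\sup|\gamma^n-\gamma|$ of $\Gamma_n(T)$.
\findem

Until the end of the section the hypotheses of Theorem \ref{cvGamma} are in
force, and we set
$$D=\{t\in[0,T]: X^n_t\cvp X_t\}.$$
By (S1), $D$ contains $T$ and its complement is countable. As $\gamma$ is
bounded and continuous, $\|Y^n_t-Y_t\|_1\to0$ for every $t\in D$.


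\subsection{Proof of the convergence of conditional expectations}
\label{step1}

Assumptions (a) and (b) are used only in the next lemma.

\begin{lemme}
\label{espcond}
Let $Z$ be bounded and $\F_T$-measurable. For all $t$ outside a countable
set, which may depend on $Z$,
$$\big\|\E[Z|\F^n_t]-\E[Z|\F_t]\big\|_1\xrightarrow[n\to\infty]{}0.$$
\end{lemme}

\demo
Write $M_t=\E[Z|\F_t]$ and $M^n_t=\E[Z|\F^n_t]$.

\emph{Case (a).} For $s\leqslant t$ we have
$\|M_t-M_s\|_2^2=\E[M_t^2]-\E[M_s^2]$. So $t\mapsto\E[M_t^2]$ is
nondecreasing, and it suffices to treat a point $t>0$ at which it is
continuous. Then $M_s\to M_t$ in $L^2$ as $s\uparrow t$. Hence $M_t$ is
a.s.\ equal to a variable measurable for
$$\bigvee_{s<t}\F_s=\sigma(X_u:u<t)=\sigma(X_u:u<t,\ u\in D),$$
where the last equality holds because $X$ is right-continuous and $D$ is
dense.

Let $\varepsilon>0$. Bounded continuous functions of finitely many
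generating variables are dense in $L^1$ of the generated $\sigma$-field.
There are therefore $u_1,\dots,u_l\in D\cap[0,t)$ and a bounded continuous
$f$ with $\|M_t-f(X_{u_1},\dots,X_{u_l})\|_1<\varepsilon$. The variable
$W^n=f(X^n_{u_1},\dots,X^n_{u_l})$ is $\F^n_t$-measurable and, since the
$u_i$ lie in $D$, $\|M_t-W^n\|_1<\varepsilon$ for large $n$. By (a),
$M^n_t=\E[M_t|\F^n_t]$. So for large $n$,
$$\|M^n_t-M_t\|_1
=\big\|\E[M_t-W^n|\F^n_t]+(W^n-M_t)\big\|_1<2\varepsilon.$$

\emph{Case (b).} When $Z=1_A$, apply (S1) to the processes of Definition
\ref{defcv}. They are bounded, so the convergence holds in $L^1$. Linearity
gives the result for simple $Z$. A general $Z$ is the uniform limit of
simple $\F_T$-measurable variables $Z_j$. If $t$ lies in none of their
exceptional sets, then
$\limsup_n\|M^n_t-M_t\|_1\leqslant2\|Z-Z_j\|_\infty$ for every $j$, and we
let $j\to\infty$.
\findem


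\subsection{Proof of the convergence $\Gamma^\pi_n(T)\to\Gamma^\pi(T)$ for
well chosen grids}
\label{step2}

We first recall backward induction \citep[Chapter VI]{Neveu}. For a grid
$\pi=\{t_1,\dots,t_m\}$, put $U_m=Y_T$, $U^n_m=Y^n_T$ and, for
$k=m-1,\dots,1$,
\begin{equation}
\label{rec}
U_k=\max\big(Y_{t_k},\E[U_{k+1}|\F_{t_k}]\big),\qquad
U^n_k=\max\big(Y^n_{t_k},\E[U^n_{k+1}|\F^n_{t_k}]\big).
\end{equation}
Then
\begin{equation}
\label{val}
\Gamma^\pi(T)=\E[U_1]\qquad\text{and}\qquad\Gamma^\pi_n(T)=\E[U^n_1].
\end{equation}
Indeed, $(U_k)$ is a supermartingale above $(Y_{t_k})$, so
$\E[Y_\tau]\leqslant\E[U_1]$ for every $\tau\in\T_T$ with values in $\pi$.
Stopped at the first $k$ such that $U_k=Y_{t_k}$, it is a martingale, so
this stopping rule gives equality. The same argument applies to $U^n$.

\begin{prop}
\label{grille}
For every $\delta>0$ there is a grid $\pi$ such that
$|\pi|\leqslant\delta$ and $\Gamma^\pi_n(T)\to\Gamma^\pi(T)$.
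\end{prop}

\demo
Take an integer $m\geqslant2T/\delta$ and set $t_m=T$. We choose
$t_{m-1},\dots,t_1$ in this order. Once $t_{k+1},\dots,t_m$ are known,
(\ref{rec}) determines $U_{k+1}$, which is bounded and $\F_T$-measurable.
By Lemma \ref{espcond} we can then pick $t_k\in D$, with
$(k-1)T/m<t_k<kT/m$, such that
$$e^n_k:=\big\|\E[U_{k+1}|\F^n_{t_k}]-\E[U_{k+1}|\F_{t_k}]\big\|_1
\xrightarrow[n\to\infty]{}0.$$
The grid so obtained does not depend on $n$, and
$|\pi|\leqslant2T/m\leqslant\delta$.

Since $|\max(a,b)-\max(a',b')|\leqslant|a-a'|+|b-b'|$ and conditional
expectation is a contraction of $L^1$, (\ref{rec}) yields
$$\|U^n_k-U_k\|_1\leqslant
\|Y^n_{t_k}-Y_{t_k}\|_1+\|U^n_{k+1}-U_{k+1}\|_1+e^n_k.$$
Adding these inequalities and using (\ref{val}), we get
$$|\Gamma^\pi_n(T)-\Gamma^\pi(T)|\leqslant
\sum_{k=1}^m\|Y^n_{t_k}-Y_{t_k}\|_1+\sum_{k=1}^{m-1}e^n_k,$$
and every term on the right tends to $0$.
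\findem


\subsection{Proof of the convergence $\Gamma_n(T)\to\Gamma(T)$}
\label{step3}

Clearly $\Gamma^\pi(T)\leqslant\Gamma(T)$ and
$\Gamma^\pi_n(T)\leqslant\Gamma_n(T)$. It remains to see that the
differences are small.

\begin{lemme}
\label{arrondi}
Let $(\pi_j)_j$ be grids with $|\pi_j|\to0$. Then, as $j\to\infty$, \\
(i) $\Gamma(T)-\Gamma^{\pi_j}(T)\to0$; \\
(ii) $\limsup_n\big(\Gamma_n(T)-\Gamma^{\pi_j}_n(T)\big)\to0$.
\end{lemme}

\demo
For a stopping time $\tau\leqslant T$, let
$\tau_j=\min\{t\in\pi_j:t\geqslant\tau\}$. Then
$\tau\leqslant\tau_j\leqslant\tau+|\pi_j|$. Moreover $\tau_j$ is a stopping
time of the same filtration as $\tau$, because
$\{\tau_j\leqslant t\}=\{\tau\leqslant t\}$ for $t\in\pi_j$.

(i) Let $\tau\in\T_T$. As $Y$ is bounded and right-continuous,
$$\E[Y_\tau]=\lim_j\E[Y_{\tau_j}]\leqslant\liminf_j\Gamma^{\pi_j}(T).$$
The supremum over $\tau$ gives (i).

(ii) Let $\varepsilon>0$ and $C=2\sup|\gamma|$. By (S2) there is $R$ such
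that $\limsup_n\P[\sup_t|X^n_t|>R]\leqslant\varepsilon$. By uniform
continuity there is $\eta>0$ such that, on $[0,T]\times[-R,R]$, $\gamma$
varies by at most $\varepsilon$ when each argument varies by at most
$\eta$. If $|\pi_j|\leqslant\eta$, then for every $\tau\in\T^n_T$,
\begin{eqnarray*}
\E[Y^n_\tau]-\Gamma^{\pi_j}_n(T)
&\leqslant&\E[Y^n_\tau-Y^n_{\tau_j}]\\
&\leqslant&\varepsilon+C\,\P\big[\sup_t|X^n_t|>R\big]
+C\,\P\big[|X^n_\tau-X^n_{\tau_j}|\geqslant\eta\big].
\end{eqnarray*}
Take the supremum over $\tau$, let $n\to\infty$, and then let
$j\to\infty$. The last term vanishes by (\ref{hypA}), so
$$\limsup_j\,\limsup_n\big(\Gamma_n(T)-\Gamma^{\pi_j}_n(T)\big)
\leqslant(1+C)\varepsilon.$$
As $\varepsilon$ is arbitrary, (ii) follows.
\findem

To conclude, let $\pi_j$ be the grid given by Proposition \ref{grille} for
$\delta=1/j$. Since $\Gamma^{\pi_j}_n(T)\to\Gamma^{\pi_j}(T)$ for each $j$,
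$$\limsup_n|\Gamma_n(T)-\Gamma(T)|\leqslant
\limsup_n\big(\Gamma_n(T)-\Gamma^{\pi_j}_n(T)\big)
+\big(\Gamma(T)-\Gamma^{\pi_j}(T)\big).$$
By Lemma \ref{arrondi} the right-hand side tends to $0$ as $j\to\infty$.
This completes the proof of Theorem \ref{cvGamma}.
\findem


\section{Values in optimal stopping without Aldous' criterion}
\label{sansAldous}

Criterion (\ref{hypA}) entered only in Lemma \ref{arrondi}(ii). Without it,
the argument bounds the possible failure of convergence by the expected
cost of a short delay,
$$w=\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\
\sup_{\substack{\sigma,\nu\in\T^n_T\\
\sigma\leqslant\nu\leqslant\sigma+\delta}}\E[Y^n_\sigma-Y^n_\nu].$$

\begin{prop}
\label{defaut}
If $X^n\cvp X$ and (a) or (b) holds, then
$$\Gamma(T)\leqslant\liminf_n\Gamma_n(T)\leqslant\limsup_n\Gamma_n(T)
\leqslant\Gamma(T)+w.$$
\end{prop}

\demo
With $\pi_j$ and $\tau_j$ as at the end of Section \ref{cvvaleurs},
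$$\Gamma^{\pi_j}_n(T)\leqslant\Gamma_n(T)\leqslant
\Gamma^{\pi_j}_n(T)+\sup_{\tau\in\T^n_T}\E[Y^n_\tau-Y^n_{\tau_j}].$$
Let $n\to\infty$ using Proposition \ref{grille}, then $j\to\infty$ using
Lemma \ref{arrondi}(i).
\findem

\begin{rem}
The upper bound can be attained with $w>0$. Let $T=2$, let $\gamma(t,x)=x$
for $|x|\leqslant1$, and let $\xi=\pm1$ with equal probabilities. For
$n\geqslant2$ put
$$X=\xi\,1_{[1,2]},\qquad
X^n=\xi\left(\tfrac1n1_{[1,1+1/n)}+1_{[1+1/n,2]}\right).$$
Then $X^n\to X$ in $\mathbb{D}$ and $\F^n=\F$. As $X$ is a martingale,
$\Gamma(T)=0$. Stopping at time $1$ if $\xi=-1$ and at time $2$ otherwise
shows that $\Gamma_n(T)\geqslant\frac12(1-\frac1n)$. On the other hand
$w\leqslant\frac12$, because $X^n$ decreases only when $\xi=-1$, and then
by at most $1$. Proposition \ref{defaut} now gives
$\Gamma_n(T)\to\frac12=\Gamma(T)+w$. In particular, (\ref{hypA}) cannot
simply be removed from Theorem \ref{cvGamma}.
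\end{rem}


\end{document}
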